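\documentclass[12pt]{amsart}

\usepackage{amssymb,a4}

\DeclareMathOperator{\vol}{vol}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\EE{{\mathbb E}}
\def\one{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The Veronese Construction for Smooth Polytopes]{A Dimension-Free Unimodality Threshold for the Veronese Construction on Smooth Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is an absolute constant $R$ such that the $h^*$-vector of $rP$ is unimodal for every smooth lattice polytope $P$, of any dimension, and every $r \geq R$. Equivalently, the $r$th Veronese subalgebra of the section ring of an ample line bundle on a smooth projective toric variety has a unimodal $h$-vector. The main step is to prove that the $h^*$-vector of a smooth $n$-polytope has Gaussian tails at scale $\sqrt n$. This also bounds the roots of its Ehrhart polynomial by $O(n^{3/2})$. The unimodality statement is known to fail for $r=1$. We show that no such constant exists if smoothness is dropped, or if unimodality is replaced by log-concavity.
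\end{abstract}

\maketitle

\section{Introduction and Statement of Results} \label{introduction}

Given a formal power series and an integer $r \geq 1$, write
$$\sum_{m \geq 0} a_m t^m = \frac{h(t)}{(1-t)^d}, \qquad \sum_{m \geq 0} a_{rm} t^m = \frac{h^{\langle r \rangle}(t)}{(1-t)^d},$$
where $h(t)$ is assumed to be a polynomial. This paper asks when the coefficients of $h^{\langle r \rangle}(t)$ become unimodal at a value of $r$ that does not grow with $d$.

The question comes from graded algebras, where the second series is the Hilbert series of the $r$th Veronese subalgebra. Brenti and Welker \cite{BW} proved that for a standard graded algebra $h^{\langle r \rangle}(t)$ is real rooted and unimodal for large $r$. Much of the later work concerns a lattice polytope $P$ of dimension $n = d-1$. Here $a_m = E_P(m) := |mP \cap \ZZ^n|$, the numerator $h_P(t)$ is the $h^*$-polynomial, and $h_P^{\langle r \rangle} = h_{rP}$. The polynomial $h_P$ has degree at most $n$ and nonnegative coefficients \cite{Stanley}. Beck and Stapledon \cite{BS} found a threshold for $r$ depending only on $n$. Higashitani \cite{Higashitani} gave a linear threshold for log-concavity. Jochemko \cite{Jochemko} proved that $h^{\langle r \rangle}(t)$ is real rooted whenever $h(t)$ has nonnegative coefficients and $r \geq \deg h$.

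For well behaved polytopes it was long expected that unimodality needs no dilation at all. A conjecture attributed to Stanley predicted it for all polytopes with the integer decomposition property. This holds in the Gorenstein case \cite{APP}, but Ferroni \cite{Ferroni} recently disproved it, even for smooth polytopes. Recall that $P$ is \emph{smooth} if the primitive edge directions at each vertex form a basis of $\ZZ^n$. We show that for smooth polytopes a bounded dilation always restores unimodality.

We begin with a criterion for formal power series.

\begin{theorem} \label{series}
There is an absolute constant $C$ with the following property. Let $d \geq 1$ and let $h(t) = h_0 + \cdots + h_dt^d \neq 0$ have nonnegative coefficients. Suppose that for some $\alpha \geq 1$ and $\mu \in [0,d]$
\begin{equation} \label{tails}
\sum_{|j-\mu| \geq x} h_j \leq 4\, e^{-x^2/(\alpha d)}\, h(1) \qquad \text{for all } x \geq 0.
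\end{equation}
Then the coefficients of $h^{\langle r \rangle}(t)$ are unimodal for every $r \geq C\sqrt{\alpha}$.
\end{theorem}

Most of the paper is devoted to verifying this hypothesis for smooth polytopes.

\begin{theorem} \label{concentration}
There is an absolute constant $\alpha$ such that for every smooth lattice polytope $P$ of dimension $n \geq 1$ the polynomial $h_P(t)$ satisfies \eqref{tails} with $d = n+1$ and $\mu = h_P'(1)/h_P(1)$.
\end{theorem}

The two theorems together give our main result.

\begin{theorem} \label{main}
There is an absolute constant $R$ such that for every smooth lattice polytope $P$ and every integer $r \geq R$ the coefficients of $h_{rP}(t)$ are unimodal.
\end{theorem}

Smooth polytopes correspond to ample line bundles on smooth projective toric varieties. In algebraic terms Theorem \ref{main} therefore reads as follows.

\begin{corollary} \label{algebra}
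Let $X$ be a smooth projective toric variety and $L$ an ample line bundle on $X$. Then for every $r \geq R$ the $r$th Veronese subalgebra of $\bigoplus_{m \geq 0} H^0(X,L^{\otimes m})$ has a unimodal $h$-vector.
\end{corollary}

The roots of the Ehrhart polynomial $E_P$ of an arbitrary lattice polytope have modulus $O(n^2)$ \cite{Braun}, and this order is attained \cite{BHW}. Theorem \ref{concentration} lowers the exponent for smooth polytopes.

\begin{corollary} \label{roots}
There is an absolute constant $C'$ such that for every smooth lattice polytope $P$ of dimension $n \geq 1$ all roots of $E_P$ have modulus less than $C'n^{3/2}$.
\end{corollary}

By Ferroni's theorem $R \geq 2$. We do not compute $R$, and we do not know whether $R = 2$ suffices. The next proposition shows that smoothness cannot be omitted from Theorem \ref{main} and that the conclusion cannot be raised to log-concavity.

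\begin{proposition} \label{sharp}
Let $r \geq 1$.
\begin{itemize}
\item[(i)] There is a smooth lattice polytope $P$ of dimension $9r$ such that $h_{rP}(t)$ is not log-concave, and hence not real rooted.
\item[(ii)] There is a lattice simplex $P$ such that $h_{rP}(t)$ is not unimodal.
\end{itemize}
\end{proposition}

In view of \cite{Jochemko}, the dilation needed for smooth $n$-polytopes is thus of order $n$ for real rootedness and for log-concavity, and is bounded for unimodality.

\section{Proof of Theorem \ref{series}} \label{proofseries}

Let $r \geq 2$ and let $Y$ be the sum of $d$ independent random variables, each uniform on $\{0,\ldots,r-1\}$. Its mean and variance are
$$c = \frac{d(r-1)}{2}, \qquad \sigma^2 = \frac{d(r^2-1)}{12} \geq \frac{dr^2}{16}.$$
The sequence $K(k) := \Pr(Y = k)$, $k \in \ZZ$, is symmetric about $c$. It is log-concave, being a convolution of log-concave sequences. In this notation \cite[Theorem 1.1]{BW} states that the coefficients of $h^{\langle r \rangle}(t)$ are
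\begin{equation} \label{transform}
h_i^{\langle r \rangle} = r^d \sum_j h_j K(ir-j).
\end{equation}
We need some estimates for the differences $\Delta K(k) := K(k+1)-K(k)$.

\begin{lemma} \label{kernel}
There is an absolute constant $d_0$ such that for $d \geq d_0$, $r \geq 2$ and $k \in \ZZ$:
\begin{itemize}
\item[(i)] $\sigma^2|\Delta K(k)| \leq 1$.
\item[(ii)] $\sigma^3\Delta^2 K(k) \leq 1/4$. If $|k-c| \leq \sigma/2$ then $\sigma^3 \Delta^2 K(k) \leq -1/4$.
\item[(iii)] If $\sigma/8 \leq c-k \leq y$ and $8y^2 \leq d\sigma^2$ then $\sigma^2 \Delta K(k) \geq 11^{-3-8y^2/\sigma^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
A centered summand of $Y$ has characteristic function $\psi(\theta) = \frac{\sin(r\theta/2)}{r\sin(\theta/2)}$. We claim that there is an absolute constant $\varepsilon > 0$ with $\psi(\theta)^2 \leq (1+\varepsilon r^2\theta^2)^{-1}$ for $|\theta| \leq \pi$. If $r|\theta| \geq 2\pi$ this follows from $|\psi(\theta)| \leq \pi/(r|\theta|)$. If $r|\theta| \leq 2\pi$, let $Z$ be the difference of two independent summands. Then
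$$1-\psi(\theta)^2 = 2\,\EE \sin^2(\theta Z/2) \geq \frac{2\theta^2}{\pi^2}\, \EE\big(Z^2 \one_{|Z| \leq r/2}\big),$$
and the last expectation is at least an absolute constant times $r^2$. This proves the claim.

Hence $|\psi(\xi/\sigma)|^d \leq (1+\varepsilon\xi^2/6)^{-3}$ for $|\xi| \leq \pi\sigma$ and $d \geq 6$. Moreover $\psi(\xi/\sigma) = 1-\xi^2/(2d)+O(\xi^4/d^2)$ uniformly in $r$. Let $\varphi$ be the standard normal density. Fourier inversion and dominated convergence show that for $a = 0,1,2$
\begin{equation} \label{llt}
\sup_{r \geq 2,\; k \in \ZZ} \Big| \sigma^{a+1}\Delta^a K(k) - \varphi^{(a)}\Big(\frac{k-c}{\sigma}\Big) \Big| \longrightarrow 0 \qquad (d \to \infty).
\end{equation}
We have $|\varphi'| < 0.25$ and $\varphi'' < 0.18$ on $\RR$, and $\varphi'' < -0.26$ on $[-1/2,1/2]$. This gives (i) and (ii).

By \eqref{llt}, for large $d$ the inequality $K(k+1) \geq (1+\frac{1}{10\sigma})K(k)$ holds at $k = \lfloor c-\sigma/8 \rfloor$. By log-concavity it holds for all smaller $k$. Summing a geometric series we get, for these $k$,
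$$\Delta K(k) \geq \frac{K(k)}{10\sigma} \geq \frac{\Pr(Y \leq k)}{110\,\sigma^2}.$$
Now divide the $d$ summands into $q = \lceil 8y^2/\sigma^2 \rceil \leq d$ groups, each of size at least $d/(2q)$. The centered sum $Z'$ of a group is symmetric and satisfies $\EE Z'^2 \geq \sigma^2/(2q)$ and $\EE Z'^4 \leq 3(\EE Z'^2)^2$. The Paley-Zygmund inequality applied to $Z'^2$ gives $\Pr(Z' \leq -\sigma/\sqrt{8q}) \geq 3/32 > 1/11$. Since $q\sigma/\sqrt{8q} \geq y$, we obtain $\Pr(Y \leq c-y) \geq 11^{-q}$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
We take $C \geq d_0$. If $d < d_0$ then $r \geq \deg h$, and the result of \cite{Jochemko} quoted in Section \ref{introduction} applies. So let $d \geq d_0$ and normalize $h(1) = 1$. By \eqref{transform} it is enough to show that $g(k) := \sum_j h_jK(k-j)$ is unimodal on $\ZZ$.

Put $\rho = \sigma^2/(\alpha d) \geq C^2/16$. Call an index $j$ \emph{central} if $|j-\mu| < \sigma/8$. For large $C$ the central indices have total weight at least $1-4e^{-\rho/64} \geq 3/4$. By Lemma \ref{kernel}(ii),
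\begin{equation} \label{concave}
\sigma^3\Delta^2 g(k) \leq -\tfrac{3}{16}+\tfrac{1}{16} < 0 \qquad \text{if } |k-c-\mu| \leq 3\sigma/8.
\end{equation}

Next let $x := c+\mu-k \geq \sigma/4$. We claim that $\Delta g(k) \geq 0$. The term $\Delta K(k-j)$ can be negative only if $j < \mu-x+1/2 \leq \mu-x/2$. If $x > 2d$ there is no such $j \geq 0$. If $x \leq 2d$ we apply Lemma \ref{kernel}(iii) with $y = 3x/2$ to the central indices. This is allowed since $8y^2 \leq 72d^2 \leq d\sigma^2$ for $r \geq 34$. The negative terms are bounded by Lemma \ref{kernel}(i) and \eqref{tails}. We obtain
$$\sigma^2 \Delta g(k) \geq \tfrac34 \cdot 11^{-3-18x^2/\sigma^2} - 4e^{-\rho x^2/(4\sigma^2)}.$$
As $x^2/\sigma^2 \geq 1/16$, the right hand side is positive once $\rho$ exceeds an absolute constant.

By symmetry $\Delta g(k-1) \leq 0$ for $k \geq c+\mu+\sigma/4$. Between these two ranges $\Delta g$ is decreasing by \eqref{concave}. Thus $g$ is unimodal.
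\end{proof}

\section{Proof of Theorem \ref{concentration}} \label{proofconcentration}

For $m \geq 8d$ we will bound the number of lattice points of $mP$ by the volume of the polytope obtained by moving all facets outward by half a lattice step. Likewise we will bound the number of interior lattice points by the volume obtained by moving them inward. Both bounds hold up to a factor $2\exp(O(n^3/m^2))$. The Brunn-Minkowski inequality then turns them into bounds for the two tails of $h_P$. The outward bound is the harder one, because an outward move can change the normal fan however large $m$ is compared with $n$.

Throughout, $d = n+1$ and $C_1,C_2,C_3$ are absolute constants. Let $F_i$, $i \in I$, be the facets of $P$ and let $\ell_i(x) = \langle u_i,x \rangle+w_i \geq 0$ be their inequalities, with $u_i \in \ZZ^n$ primitive. For $S \subseteq I$ put $F_S = P \cap \bigcap_{i \in S}F_i$, and let $\Sigma = \{S : F_S \neq \emptyset\}$. For a vertex $v$ let $S(v) = \{i : v \in F_i\}$. By smoothness, if $S \in \Sigma$ then $\{u_i : i \in S\}$ is part of a basis of $\ZZ^n$. We write $\vol_S$ for the Lebesgue measure on affine spaces parallel to $F_S$, normalized by the induced lattice, with points having measure $1$. So Fubini's theorem in the coordinates $\ell_i$, $i \in S$, holds without Jacobian factors.

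For real $m$ and $b \in \RR^I$ put $\ell_i^m(x) = \langle u_i,x \rangle+mw_i$ and
\begin{align*}
P(m,b) &= \{x \in \RR^n : \ell_i^m(x) \geq b_i \text{ for } i \in I\},\\
P_S(m,b) &= \{x \in P(m,b) : \ell_i^m(x) = b_i \text{ for } i \in S\}.
\end{align*}
A real number in place of $b$ stands for a constant vector. For a vertex $v$ let $v(m,b)$ be the solution of the equations $\ell_i^m(x) = b_i$, $i \in S(v)$.

We use the following standard facts \cite[Chapters 3 and 5]{Fulton}. Let $X$ be the complex toric variety of $P$, with invariant prime divisors $D_i$ and ample divisor $L = \sum w_iD_i$. The product $D_S = \prod_{i \in S}D_i$ is the class of a subvariety if $S \in \Sigma$ and is zero otherwise. So its intersection numbers with nef classes are nonnegative. The real class $B = mL-\sum b_iD_i$ is nef if and only if $v'(m,b)-v(m,b)$ is a nonnegative multiple of $v'-v$ for every edge $[v,v']$ of $P$. In that case all $v(m,b)$ lie in $P(m,b)$, and $\int_X D_Se^B = \vol_S P_S(m,b)$ for $S \in \Sigma$. Finally, for a nef integral divisor $A$, Demazure vanishing and Riemann-Roch give
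\begin{equation} \label{rr}
h^0(X,A) = \int_X e^A \prod_{i \in I} \frac{D_i}{1-e^{-D_i}}.
\end{equation}

The number of facets of $P$ is not bounded in terms of $n$. Our first lemma says that only few of them are close to a given point. Part (ii) is an instance of the Hamming bound for binary codes.

\begin{lemma} \label{near}
Let $x \in P$.
\begin{itemize}
\item[(i)] If $\sum_{i \in S}\ell_i(x) < 1$ then $S \in \Sigma$. In particular, $\ell_i(x) < 1/d$ for at most $n$ indices $i$.
\item[(ii)] $\sum_{i \,:\, \ell_i(x) < 1/2} e^{-4n\ell_i(x)} \leq 23n$.
\end{itemize}
\end{lemma}

\begin{proof}
The minimum of $\sum_{i \in S}\ell_i$ on $P$ is a nonnegative integer. Under the hypothesis of (i) it is $0$, which proves (i).

For $0 < \delta \leq 1/2$ let $N(\delta)$ be the number of $i$ with $\ell_i(x) < \delta$, and let $k = \lfloor 1/(2\delta) \rfloor \geq 1/(4\delta)$. By (i), the union of two $k$-element sets of such indices lies in $\Sigma$. So distinct $k$-element sets have distinct sums $\sum u_i$ modulo $2$. Thus $\binom{N(\delta)}{k} \leq 2^n$, and
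$$N(\delta) \leq k\,2^{n/k} \leq 16^{n\delta}/(2\delta).$$
In particular $N(\min(t/n,1/2)) \leq n16^t$ for all integers $t \geq 1$. The sum in (ii) is therefore at most $\sum_{t \geq 1} n16^te^{-4(t-1)} \leq 23n$.
\end{proof}

The nefness of $L-D_k$ in the next lemma is due to Musta\c{t}\u{a} \cite{Mustata}. We include a proof because we need the formula for the edges.

\begin{lemma} \label{edges}
Let $[v,v']$ be an edge of $P$, and write $v'-v = \gamma e$ with $e$ primitive and $\gamma \geq 1$. There are numbers $\gamma_k \geq 0$, $k \in I$, such that $P$ contains a translate of each segment $[0,\gamma_ke]$ and
\begin{equation} \label{edgeformula}
v'(m,b)-v(m,b) = \Big(m\gamma+\sum_{k \in S(v) \cup S(v')} b_k(\gamma_k-\gamma)\Big)e
\end{equation}
for all $m$ and $b$. Consequently $mL-\sum b_iD_i$ is nef if $b \geq 0$ and any $d$ entries of $b$ have sum at most $m$. In particular each $G_k := L-D_k$ is nef.
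\end{lemma}

\begin{proof}
Let $v^k$ be the solution of $\ell_j(x) = \delta_{jk}$, $j \in S(v)$. If $k \notin S(v)$ then $v^k = v$. Otherwise, by smoothness, $v^k$ is the lattice point next to $v$ on the edge leaving $F_k$. In both cases $v^k \in P$ and $\ell_k(v^k) \geq 1$. By linearity
$$v(m,b) = mv+\sum_k b_k(v^k-v).$$
The points $v^k$ and $v'^k$ satisfy the same equations for $j \in S(v) \cap S(v')$, so $v'^k-v^k = \gamma_ke$ for some $\gamma_k$. If $\{j\} = S(v) \setminus S(v')$ then $\langle u_j,e \rangle = 1$, and hence $\gamma_k = \ell_j(v'^k)-\delta_{jk} \geq 0$. This proves \eqref{edgeformula}. The last assertions follow since $|S(v) \cup S(v')| = d$.
\end{proof}

We now bound lattice point counts by volumes of faces.

\begin{lemma} \label{todd}
Let $m \geq 8d$ be real and $a \in [0,3/2]^I$. Let $A$ be an integral divisor numerically equivalent to $mL-\sum a_iD_i$. Put $b_i = \max(a_i-\frac12,0)$ and $\theta_i = \max(\frac12-a_i,0)$. Then
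$$h^0(X,A) \leq 2e^{C_1n^3/m^2} \sum_{S \in \Sigma} \Big(\prod_{i \in S}\theta_i\Big) \vol_S P_S(m,b).$$
\end{lemma}

\begin{proof}
By Lemma \ref{edges} both $A$ and $B = mL-\sum b_iD_i$ are nef. Write
$$e^{-a_ix}\frac{x}{1-e^{-x}} = e^{-b_ix}\, e^{\theta_ix}\frac{x/2}{\sinh(x/2)} = e^{-b_ix}\Big(1+\theta_ix+\sum_{k \geq 1}f_{ik}x^{k+1}\Big).$$
Cauchy's estimate on the circle $|x| = 1$ gives $|f_{ik}| \leq 2$. We expand \eqref{rr}, writing $S$ for the set of factors contributing $\theta_iD_i$ and $U$ for the set of those contributing a higher power. For $i \in U$ we substitute $D_i^{k+1} = D_i(L-G_i)^k$. As $L$, $G_i$ and $B$ are nef, this gives
\begin{equation} \label{expand}
h^0(X,A) \leq \sum_{S,U} \Big(\prod_{i \in S}\theta_i\Big) 2^{|U|} \sum_{k \in \ZZ_{\geq 1}^U} M_k,
\end{equation}
where $S$ and $U$ are disjoint, $T := S \cup U \in \Sigma$, and for $k \in \NN^U$
$$M_k = \int_X D_T\, e^B \prod_{i \in U}(L+G_i)^{k_i} \geq 0.$$

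Fix $S$ and $U$, and write $|\cdot|$ for the sum of the entries of a vector. For $s \in \RR_{\geq 0}^U$ put
$$H(s) = \int_X D_T \exp\Big(B+\sum_{i \in U}s_i(L+G_i)\Big) = \sum_{k \in \NN^U} M_k \frac{s^k}{k!}.$$
Let $\beta = 8n/m \leq 1$. The measure $e^{-\beta|s|}s^k\,ds/k!$ has mass $\beta^{-|k|-|U|}$. After normalization it gives $|s|$ the mean $(|k|+|U|)/\beta$. If $M_k \neq 0$ then $|k|+|U| \leq n$, so this mean is at most $m/8$. By Markov's inequality at least half of the mass lies in $|s| \leq m/4$. Therefore
$$\sum_{k \in \ZZ_{\geq 1}^U} M_k \leq \beta^{2|U|}\sum_{k \in \NN^U}\beta^{-|k|-|U|}M_k \leq 2\beta^{2|U|}\int_{|s| \leq m/4} e^{-\beta|s|}H(s)\,ds.$$

For $|s| \leq m/4$ let $B_s = B-\sum_{i \in U}s_iD_i$. By Lemma \ref{edges} the class $B_s-\frac m2L$ is nef. The class in the exponent of $H(s)$ is $B_s+2|s|L$, and $(1+4|s|/m)B_s$ exceeds it by a nef class. Hence
$$H(s) \leq e^{4n|s|/m}\vol_T P_T(m,b+s).$$
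The polytopes $P_T(m,b+s)$ are the slices of $P_S(m,b)$ on which the functions $s_i(x) := \ell_i^m(x)-b_i$, $i \in U$, are constant. We apply Fubini's theorem and sum over $U$ to get
$$\sum_U 2^{|U|}\sum_{k \in \ZZ_{\geq 1}^U}M_k \leq 2\int_{P_S(m,b)} \ \prod_{i \,:\, s_i(x) \leq m/4}\big(1+2\beta^2e^{-4ns_i(x)/m}\big)\, d\vol_S(x).$$
Here $x/m \in P$. For the indices in the product we have $\ell_i(x/m) < 1/2$ and $e^{-4ns_i(x)/m} \leq 2e^{-4n\ell_i(x/m)}$, because $b_i \leq 1$. By Lemma \ref{near}(ii) the product is at most $\exp(92\beta^2n)$. The assertion now follows from \eqref{expand}.
\end{proof}

The next three lemmas replace the sum over faces by a single volume. The \emph{width} of $i \in I$ is the maximum of $\ell_i$ on $P$. We will only need faces cut out by facets of small width. On such a face the inequalities of the facets not meeting it stay redundant after a perturbation. The proof follows a path of the parametric simplex method \cite{GS}.

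\begin{lemma} \label{redundant}
Let $m > 0$ and let $S \in \Sigma$ be a nonempty set of indices of width at most $m/d$. Let $b \in [-\frac12,\frac{m}{4d}]^I$. Suppose that $\ell_k^m(y) = b_k$ for $k \in S$, and $\ell_k^m(y) \geq b_k$ whenever $S \cup \{k\} \in \Sigma$. Then $y \in P(m,b)$.
\end{lemma}

\begin{proof}
Fix $j \in I$ and let $v$ be a vertex minimizing $\ell_j$ on $F_S$. Then $u_j = \sum_{k \in S(v)}\alpha_ku_k$ with $\alpha_k \geq 0$ for $k \notin S$. So $\ell_j^m(y) \geq \ell_j^m(v(m,b))$, and it remains to show that $\ell_j^m(v(m,b)) \geq b_j$.

Let $\phi = \sum_{k \in S}\ell_k$. The vertex $v$ minimizes $\ell_j+t\phi$ on $P$ for large $t$. Suppose that $w$ is any vertex with $\ell_j(w) > 0$ which minimizes $\ell_j+t\phi$ for some $t \geq 0$, and take the least such $t$. Then $t > 0$. By minimality of $t$ there is an edge $[w,w']$ on which $\ell_j+t\phi$ is constant and $\phi(w') > \phi(w)$. So $w'$ also minimizes $\ell_j+t\phi$, and $\ell_j(w') < \ell_j(w)$. By iteration we find a path of edges from $v$ to a vertex $\bar v \in F_j$ such that on each edge $\ell_j$ decreases and $\phi$ is not constant.

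Consider an edge of this path, with primitive direction $e$. For some $k \in S$ the integer $\langle u_k,e \rangle$ is nonzero. So every segment in $P$ parallel to $e$ has lattice length at most $m/d$. This applies to $\gamma$ and to all the numbers $\gamma_k$ of Lemma \ref{edges}. Treating positive and negative $b_k$ separately, we see that the coefficient in \eqref{edgeformula} is at least
$$m\gamma-d\cdot\frac{m}{4d}\,\gamma-d\cdot\frac12\cdot\frac md > 0.$$
Hence $\ell_j^m(w(m,b))$ decreases as $w$ moves along the path. At $w = \bar v$ it equals $b_j$.
\end{proof}

From now on put $\lambda = m/(4d)$ and $\eta = 1/(2\lambda^2)$.

\begin{lemma} \label{onestep}
Let $S \in \Sigma$ consist of indices of width at most $m/d$, let $i \in S$, and let $b_j \in [-\frac12,\lambda]$ for $j \notin S$. For $s \in \RR$ let $\omega(s) = \vol_S Q(s)$, where
$$Q(s) = \{x : \ell_i^m(x) = s,\ \ \ell_j^m(x) = 0 \ (j \in S \setminus \{i\}),\ \ \ell_j^m(x) \geq b_j \ (j \notin S)\}.$$
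Then
$$\tfrac12\,\omega(0) \leq \int_{-1/2}^0\omega(s)\,ds+\eta\int_0^\lambda\omega(s)\,ds.$$
\end{lemma}

\begin{proof}
We may assume $\omega(0) > 0$. Put $Q = Q(0)$, fix a vertex $f$ of $F_S$, and let
$$\Gamma = \{g \in P : \ell_i(g) = 1,\ \ \ell_j(g) = 0 \ (j \in S \setminus \{i\})\}.$$
For every vertex $v$ of $F_S$ the point $v^i$ from the proof of Lemma \ref{edges} lies in $\Gamma$. So $\Gamma \neq \emptyset$, and $\min_\Gamma\ell_k = 0$ whenever $k \notin S$ and $S \cup \{k\} \in \Sigma$. Let $M$ be the coefficient of $s$ in the polynomial $\vol_S(Q+s\Gamma)$, $s \geq 0$.

For $s \geq 0$ let $Q_s = \{x : x+s\Gamma \subseteq Q\}$. We recall the standard estimate
\begin{equation} \label{inner}
\vol_S Q_s \geq \vol_S Q-sM
\end{equation}
for inner parallel bodies (cf.\ \cite[Section 7.5]{Schneider}). It is trivial if $q := n-|S|$ is $0$. For $q \geq 1$, as $s$ grows each facet of $Q_s$ moves inward with speed given by the support function of $\Gamma$. So the volume decreases at the rate $qV(Q_s,\ldots,Q_s,\Gamma)$ until it is zero. A translate of $Q_s$ lies in $Q$, so by monotonicity of mixed volumes this rate is at most $M$.

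Let $0 \leq s \leq 1/2$, $x \in Q_s$ and $y = x+sf$. For all $g \in \Gamma$ and $k \in I$ we have
$$\ell_k^m(y) = \ell_k^m(x+sg)+s\ell_k(f)-s\ell_k(g).$$
Thus $y$ satisfies the equations of $Q(-s)$. If $k \notin S$ and $S \cup \{k\} \in \Sigma$, then choosing $g$ with $\ell_k(g) = 0$ gives $\ell_k^m(y) \geq b_k$. By Lemma \ref{redundant}, $y \in Q(-s)$. So \eqref{inner} yields $\omega(-s) \geq \omega(0)-sM$, and
\begin{equation} \label{outward}
\tfrac12\,\omega(0) \leq \int_{-1/2}^0\omega(s)\,ds+\frac M8.
\end{equation}

To bound $M$, put $b_j^+ = \max(b_j,0)$ for $j \notin S$ and $b_j^+ = 0$ for $j \in S$. By Lemma \ref{edges} the point $x_0 = f(m/2,b^+)$ lies in $P_S(m/2,b^+)$. For $0 \leq s \leq \lambda$ let $\delta = 2s/m \leq 1/(2d)$. For all $j \in I$ we have
$$\ell_j^m\big((1-\delta)x+\delta x_0+sg\big) = (1-\delta)\ell_j^m(x)+\delta\ell_j^{m/2}(x_0)+s\ell_j(g).$$
Hence $(1-\delta)Q+\delta x_0+s\Gamma \subseteq Q(s)$. Since mixed volumes are nonnegative, $\omega(s) \geq (1-\delta)^nsM \geq sM/2$. Therefore $\eta\int_0^\lambda\omega(s)\,ds \geq M/8$, and \eqref{outward} gives the assertion.
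\end{proof}

\begin{lemma} \label{collar}
Let $m \geq 8d$ be real and let $J \subseteq I$ consist of indices of width at most $m/d$. Then
$$\sum_{S \in \Sigma,\; S \subseteq J} 2^{-|S|}\vol_S(mF_S) \leq e^{C_2n^3/m^2}\vol P(m,-\tfrac12).$$
\end{lemma}

\begin{proof}
We move the facets in $J = \{1,\ldots,p\}$ one at a time. Consider the function $\chi = (1-\eta)\one_{[0,\infty)}+\eta\one_{[\lambda,\infty)}$, and note that $\eta \leq 1/8$. For $0 \leq i \leq p$ put
$$\Psi_i = \sum_{\substack{T \in \Sigma \\ T \subseteq \{i+1,\ldots,p\}}} 2^{-|T|}\int \prod_{1 \leq j \leq i}\one_{\ell_j^m \geq -1/2} \prod_{\substack{i < j \leq p \\ j \notin T}}\chi(\ell_j^m) \prod_{j \notin J}\one_{\ell_j^m \geq 0}\ d\vol_T,$$
where the integral is over the affine space on which $\ell_j^m = 0$ for $j \in T$. By Lemma \ref{near}(i), at a point of $mP$ at most $n$ of the factors $\chi(\ell_j^m)$ differ from $1$. So the sum in the lemma is at most $(1-\eta)^{-n}\Psi_0 \leq e^{2\eta n}\Psi_0$, where $2\eta n = 16nd^2/m^2$. Also $\Psi_p \leq \vol P(m,-\frac12)$. It therefore suffices to show $\Psi_{i-1} \leq \Psi_i$ for $1 \leq i \leq p$.

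Fix $T \in \Sigma$ with $T \subseteq \{i+1,\ldots,p\}$, and let $S = T \cup \{i\}$. We compare the terms of $\Psi_{i-1}$ indexed by $T$ and $S$ with the term of $\Psi_i$ indexed by $T$. If $S \notin \Sigma$ there is no term indexed by $S$, and we use $\chi \leq \one_{[-1/2,\infty)}$. If $S \in \Sigma$ we expand the factors $\chi(\ell_j^m)$ with $j > i$. This writes both sides as convex combinations, with the same coefficients, over choices of bounds $b_j \in \{-\frac12,0,\lambda\}$, $j \notin S$. For a fixed choice the required inequality is
$$\int_0^\infty\omega(s)\,ds-\eta\int_0^\lambda\omega(s)\,ds+\tfrac12\,\omega(0) \leq \int_{-1/2}^\infty\omega(s)\,ds,$$
which is Lemma \ref{onestep}.
\end{proof}

We can now prove the two bounds announced at the start of the section. The facets of large width are dealt with by a translation. Let $E_P^\circ(m)$ be the number of interior lattice points of $mP$.

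\begin{proposition} \label{count}
Let $m \geq 8d$ be an integer and $m' = m+d^2/m$. Then
\begin{align*}
E_P^\circ(m) &\leq 2e^{C_1n^3/m^2}\vol P(m,\tfrac12),\\
E_P(m) &\leq 2e^{(C_1+C_2)n^3/m^2}\vol P(m',-\tfrac12).
\end{align*}
\end{proposition}

\begin{proof}
The first bound is Lemma \ref{todd} for $A = mL-\sum D_i$, where all $\theta_i$ vanish.

For the second, let $\varepsilon = d^2/m$ and let $o$ be the centroid of $P$. A nonnegative affine function on an $n$-dimensional convex body is at most $n+1$ times its value at the centroid. So all indices in
$$J = \{i \in I : \varepsilon\ell_i(o) < \tfrac12\}$$
have width less than $d/(2\varepsilon) \leq m'/d$. Choose integers $z_i \geq 0$ and put $a_i = \varepsilon\ell_i(o)-z_i$, in such a way that $z_i = 0$ for $i \in J$ and $a_i \in [\frac12,\frac32)$ for $i \notin J$. The real divisor $\sum\ell_i(o)D_i$ is numerically equivalent to $L$. Hence the integral divisor $A = mL+\sum z_iD_i$ is numerically equivalent to $m'L-\sum a_iD_i$.

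We apply Lemma \ref{todd} with $m'$ in place of $m$. We have $\theta_i = 0$ for $i \notin J$, while $\theta_i \leq \frac12$ and $b_i = 0$ for $i \in J$. Since $A-mL$ is effective,
$$E_P(m) = h^0(X,mL) \leq h^0(X,A) \leq 2e^{C_1n^3/m^2}\sum_{S \in \Sigma,\; S \subseteq J}2^{-|S|}\vol_S(m'F_S).$$
Lemma \ref{collar}, again with $m'$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concentration}]
Let $V = \vol P$, so that $h_P(1) = n!\,V$. Put $p_j = h_j/h_P(1)$ and $\kappa = d/2-\mu$. By the definition of $h_P$ and Ehrhart reciprocity,
\begin{equation} \label{ehrhart}
E_P(m) = V\sum_{j=0}^n p_j\prod_{k=1}^n(m+k-j), \qquad E_P^\circ(m) = V\sum_{j=0}^n p_j\prod_{k=1}^n(m-k+j).
\end{equation}
The coefficient of $m^{n-1}$ in $E_P(m)$ is thus $nV\kappa$. It also equals half the sum of the normalized volumes of the facets. So $\kappa > 0$, and the derivative of $\vol P(1,s)$ at $s = 0$ is $-2nV\kappa$. By the Brunn-Minkowski inequality the function $(\vol P(1,s))^{1/n}$ is concave where it is positive, so it lies below its tangent at $0$ there. It follows that for all real $s$ and all real $m > 0$
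$$\vol P(m,s) = m^n\vol P(1,s/m) \leq Vm^ne^{-2n\kappa s/m}.$$

Now let $m \geq 8d$ be an integer. Since $\log(1+u) \geq u-u^2$ for $|u| \leq 1/2$,
$$\prod_{k=1}^n\big(m \pm (k-j)\big) \geq m^n\exp\Big(\pm\frac{n(d/2-j)}{m}-\frac{n^3}{m^2}\Big).$$
We insert the last two estimates and \eqref{ehrhart} into Proposition \ref{count}, and use $m'^n \leq m^ne^{nd^2/m^2}$. For some $C_3 \geq 8$ and both signs this gives
\begin{equation} \label{laplace}
\sum_j p_j\,e^{\pm n(\mu-j)/m} \leq 2e^{C_3n^3/m^2}.
\end{equation}

It is enough to check \eqref{tails} for $0 < x \leq n$. Take $m = \lceil 2C_3n^2/x \rceil \geq 8d$. Then $u = n/m$ lies between $x/(4C_3n)$ and $x/(2C_3n)$. By \eqref{laplace} and Markov's inequality,
$$\sum_{|j-\mu| \geq x}p_j \leq 4e^{-ux+C_3nu^2} \leq 4e^{-ux/2} \leq 4e^{-x^2/(8C_3n)}.$$
So the theorem holds with $\alpha = 8C_3$.
\end{proof}

Theorem \ref{main} and Corollary \ref{algebra} follow with $R = \lceil C\sqrt\alpha\, \rceil$. It remains to locate the Ehrhart roots.

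\begin{proof}[Proof of Corollary \ref{roots}]
Let $C' \geq 2$ and $|z| \geq C'n^{3/2}$. For complex $u$ with $|u| \leq 1/2$ we have $|\log(1+u)-u| \leq |u|^2$. So \eqref{ehrhart} can be written as
$$E_P(z) = Vz^ne^{n\kappa/z}\sum_j p_je^{\zeta_j}, \qquad |\zeta_j| \leq \frac{1}{C'}\Big(\frac{|j-\mu|}{\sqrt n}+1\Big).$$
By convexity of the exponential function,
$$\Big|\sum_j p_je^{\zeta_j}-1\Big| \leq \sum_j p_j\big(e^{|\zeta_j|}-1\big) \leq \frac{1}{C'}\sum_j p_j\,e^{1+|j-\mu|/\sqrt n}.$$
By Theorem \ref{concentration} the last sum is bounded by an absolute constant. Hence $E_P(z) \neq 0$ if $C'$ is large enough.
\end{proof}

\section{Veronese of Cayley sums and of simplices} \label{examples}

We finish with the examples for Proposition \ref{sharp}. Those for (i) are Cayley sums of rectangular boxes. For $r = 1$ they are Ferroni's polytopes with non-log-concave Ehrhart series \cite{Ferroni}, and we only adjust their size to $r$. Those for (ii) are the usual higher dimensional Reeve simplices.

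\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Let $q = 3r$ and let $s$ be a positive integer. Writing $y_0 = 1-y_1-\cdots-y_q$, let $P \subseteq \RR^{3q}$ be the set of $(y,x,x')$ with
$$y_0,\ldots,y_q \geq 0, \qquad 0 \leq x_i \leq 1+s(y_0+y_i), \qquad 0 \leq x_i' \leq 1+sy_i \qquad (1 \leq i \leq q).$$
At a vertex, $q$ of the $y_i$ vanish and exactly one bound on each $x_i$ and each $x_i'$ is tight. The normals of these facets form a block triangular unimodular matrix. So $P$ is a smooth lattice polytope of dimension $9r$, and
$$E_P(m) = \sum_{\substack{b \in \NN^{q+1} \\ b_0+\cdots+b_q = m}}\ \prod_{i=1}^q\big(s(b_0+b_i)+m+1\big)\big(sb_i+m+1\big).$$
Regard this as a polynomial in $s$. Separating the cases $b_0 > 0$ and $b_0 = 0$, we see that its degree is $\max(q+m-1,2m)$ for $1 \leq m \leq q$. Thus $E_P(r)$, $E_P(2r)$ and $E_P(3r)$ have degrees $4r-1$, $5r-1$ and $6r$. The coefficient $h_i^{\langle r \rangle}$ equals $E_P(ir)$ plus a linear combination of the $E_P(jr)$, $j < i$, with coefficients independent of $s$. So $h_1^{\langle r \rangle}$, $h_2^{\langle r \rangle}$ and $h_3^{\langle r \rangle}$ have these same degrees and positive leading coefficients. As $(4r-1)+6r > 2(5r-1)$, we get $h_1^{\langle r \rangle}h_3^{\langle r \rangle} > (h_2^{\langle r \rangle})^2$ for large $s$.

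(ii) Let $k \geq 2$ and let $P$ be the convex hull of the unit vectors of $\RR^{2k}$, taken with respect to the lattice $\ZZ^{2k}+\ZZ(\frac12,\ldots,\frac12)$. Then $d = 2k$ and $h_P(t) = 1+t^k$, which settles the case $r = 1$. For $r \geq 2$, formula \eqref{transform} gives
$$r^{-d}h_i^{\langle r \rangle} = K(ir)+K(ir-k).$$
Fix $r$ and let $k \to \infty$. If $ir$ is within $r$ of $c$ or of $c+k$, the right hand side has order $k^{-1/2}$ by \eqref{llt}. If $ir$ is within $r$ of $c+k/2$, it is exponentially small in $k$ by Hoeffding's inequality. Hence $h_{rP}(t)$ is not unimodal for large $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APP} K.~A. Adiprasito, S.~Papadakis, V.~Petrotou, Lattice polytopes and semigroup algebras: Generic Lefschetz properties and Parseval-Rayleigh identities, arXiv:2509.14152.

\bibitem{BS} M.~Beck, A.~Stapledon, On the log-concavity of Hilbert series of Veronese subrings and Ehrhart series, Math. Z. 264 (2010), 195--207.

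\bibitem{BHW} C.~Bey, M.~Henk, J.~M. Wills, Notes on the roots of Ehrhart polynomials, Discrete Comput. Geom. 38 (2007), 81--98.

\bibitem{Braun} B.~Braun, Norm bounds for Ehrhart polynomial roots, Discrete Comput. Geom. 39 (2008), 191--193.

\bibitem{BW} F.~Brenti, V.~Welker, The Veronese construction for formal power series and graded algebras, Adv. in Appl. Math. 42 (2009), 545--556.

\bibitem{Ferroni} L.~Ferroni, Unimodality shenanigans in Ehrhart theory, arXiv:2609.10513.

\bibitem{Fulton} W.~Fulton, Introduction to Toric Varieties, Ann. of Math. Stud. 131, Princeton University Press, 1993.

\bibitem{GS} S.~Gass, T.~Saaty, The computational algorithm for the parametric objective function, Naval Res. Logist. Quart. 2 (1955), 39--45.

\bibitem{Higashitani} A.~Higashitani, Unimodality of $\delta$-vectors of lattice polytopes and two related properties, Eur. J. Math. 5 (2019), 333--355.

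\bibitem{Jochemko} K.~Jochemko, On the real-rootedness of the Veronese construction for rational formal power series, Int. Math. Res. Not. IMRN 2018, 4780--4798.

\bibitem{Mustata} M.~Musta\c{t}\u{a}, Vanishing theorems on toric varieties, Tohoku Math. J. 54 (2002), 451--470.

\bibitem{Schneider} R.~Schneider, Convex Bodies: The Brunn-Minkowski Theory, second edition, Cambridge University Press, 2014.

\bibitem{Stanley} R.~P. Stanley, Decompositions of rational convex polytopes, Ann. Discrete Math. 6 (1980), 333--342.

\end{thebibliography}

\end{document}
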